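\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\begin{document}
\title{Conductance of a Tomonaga-Luttinger wire between reservoirs
at arbitrary barrier strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The linear conductance of a long Tomonaga-Luttinger wire with one barrier and
Fermi-liquid leads is expressed as a series of contact echoes that converges
for every barrier strength. The resistance due to the barrier is shown to lie
within a factor $(1+\gamma^3)/(1-\gamma^3)$ of its infinite-wire value, where
$\gamma$ is the plasmon reflection amplitude of a contact. The two are not
equal, however long the wire, so the usual series law is not exact for this
model. We calculate the difference for weak and strong barriers. For a central
barrier and exponent $1/2$ we obtain the whole crossover with an error below
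$0.31\%$. At that exponent a strong barrier shows a resonance at every rational
position along the wire. At zero temperature the conductance is proved to be
monotonic in the barrier strength and in the distances to the contacts.
\end{abstract}
\maketitle

Transport through a barrier in a Tomonaga-Luttinger (TL) liquid is well
understood when the liquid is infinitely long. The crossover from a weak to a
strong barrier \cite{kf} is known from integrability \cite{fls,blz} and from
simulations \cite{paris}. A real wire ends in Fermi-liquid leads, which are
commonly described by letting the TL exponent jump to unity at the contacts
\cite{mas,safi}. For this model Furusaki and Nagaosa \cite{fn} identified three
temperature regimes. They found the conductance in each, up to numerical
constants, to lowest order in a weak or a strong barrier. Later work evaluated
the lowest order in detail \cite{dol} or treated the interaction approximately
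\cite{frg,aw}. The established route to arbitrary barrier strength and
interaction combines the infinite-wire solution with radiative boundary
conditions on the mean densities \cite{eg,egkss}. In linear response it gives a
series law: the leads contribute a fixed contact term, and the position of the
barrier drops out. This route assumes that the waves arriving at the barrier
are thermal; see Eq.~(5.22) of Ref.~\cite{eg}. The contacts, however, send back
part of the nonthermal wave emitted by the barrier.

In this paper we remove that assumption. We obtain an exact expression and
two-sided bounds for the conductance, valid at any barrier strength in the
high- and intermediate-temperature regimes of Ref.~\cite{fn}. We find that the
series law fails by a small, calculable amount, which depends on the position
of the barrier even when the wire is much longer than the thermal length. In
the low-temperature regime our result is weaker: we prove monotonicity but do
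not determine the value of the conductance.

We use the imaginary-time Lagrangian of Ref.~\cite{fn},
\begin{equation}
{\cal L}=\int\frac{dx}{2K(x)}\left[\frac{(\partial_\tau\phi)^2}{v(x)}
+v(x)(\partial_x\phi)^2\right]-\lambda\cos[2\sqrt\pi\,\phi(a)],
\label{model}
\end{equation}
where $\phi$ has been shifted so that $\lambda\ge0$. In the wire, $0<x<L$, we
have $K(x)=K_W<1$ and $v(x)=v_W$, and in the leads $K(x)=1$. We take $a\le L/2$
and $\hbar=k_B=1$. The barrier resistance $\rho$ and the contact reflection
amplitude $\gamma$ are defined by
\begin{equation}
G=\frac{e^2}{2\pi}\,\frac1{1+\rho},\qquad \gamma=\frac{1-K_W}{1+K_W}.
\end{equation}
The round trips from the barrier to the contacts take the times $t_1=2a/v_W$
and $t_2=2(L-a)/v_W$.

We treat two cases together, each consisting of a scatterer with two ports
$i=1,2$ of exponents $K_i$. In case A both $t_1$ and $t_2$ are long. The
scatterer is the barrier, and $K_1=K_2=K_W$. In case B only $t_2$ is long and
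$a$ is arbitrary. The scatterer then includes the left contact, so that $K_1=1$
and $K_2=K_W$. We put $K=2K_1K_2/(K_1+K_2)$.

In port $i$ we split the field into waves moving toward and away from the
scatterer,
$2\sqrt\pi\phi=\sqrt{K_i}\,(\vartheta_i^{\rm in}+\vartheta_i^{\rm out})$, and
write $j=\partial_t\vartheta/2\pi$. A thermal wave is Gaussian, with
$\langle j(t)j(0)\rangle=-T^2/[4\sinh^2\pi T(t-i0)]$. Continuity of $\phi$ and
of $(v/K)\partial_x\phi$ at the contacts gives the operator relation \cite{safi}
\begin{equation}
j_i^{\rm in}(t)=\gamma_i\,j_i^{\rm out}(t-t_i)+\sqrt{1-\gamma_i^2}\;\xi_i(t),
\qquad\gamma_i=\frac{1-K_i}{1+K_i}.
\label{contact}
\end{equation}
Here $\xi_i$ is the wave injected by lead $i$. At bias $V$ it is thermal with
mean $eV/4\pi$. We also use the orthogonal combinations
\begin{equation}
j_+=\sqrt{\frac K2}\left(\frac{j_1}{\sqrt{K_1}}+\frac{j_2}{\sqrt{K_2}}\right),
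\qquad
j_-=\sqrt{\frac K2}\left(\frac{j_1}{\sqrt{K_2}}-\frac{j_2}{\sqrt{K_1}}\right).
\end{equation}
At zero frequency the particle current
$I=\sqrt{K_i}(j_i^{\rm in}+j_i^{\rm out})$ is the same in both ports. Hence
$j_-^{\rm out}=-j_-^{\rm in}$ and $j_+^{\rm in}+j_+^{\rm out}=\sqrt{2/K}\,I$.
The average of Eq.~(\ref{contact}) gives
$\langle j_+^{\rm in}-j_+^{\rm out}\rangle=\sqrt{2K}\,(eV/2\pi-\langle I\rangle)$.
Therefore
\begin{equation}
\rho=\frac1K\,\frac{1-\sigma}{1+\sigma},\qquad
\sigma=\frac{\langle j_+^{\rm out}\rangle}{\langle j_+^{\rm in}\rangle}.
\label{rho}
\end{equation}

Let $s$ be the same ratio when the ports are infinite and the incoming waves
are thermal with a small mean. The Kubo conductance of this reference system is
$G_0=(e^2/2\pi)K(1+s)/2$, and we define
\begin{equation}
\rho_0=\frac1K\,\frac{1-s}{1+s}=\frac{e^2}{2\pi G_0}-\frac1K .
\label{rho0}
\end{equation}
In case A, $G_0$ is the known conductance of an infinite TL liquid of exponent
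$K$ with one barrier \cite{kf,fls,blz}. The same is true in case B if
$T\ll v_W/a$ and the barrier is still weak at the scale $v_W/a$ \cite{fn}. The
series law is the statement $\rho=\rho_0$.

To find $\sigma$ we take as physical input two standard properties of the
reference system at $T>0$. First, thermal incoming waves produce thermal
outgoing waves, which expresses equilibrium. Second, the scatterer has a finite
memory time $t_B\gtrsim1/T$, beyond which its output ceases to depend on
earlier input. By a long delay we mean the limit $t_i/t_B\to\infty$, taken for
each echo before the echoes are summed. In terms of the a.c.\ conductance,
$L\to\infty$ at fixed $\omega L/v_W$ is followed by $\omega L/v_W\to0$.
Equations (\ref{series})--(\ref{half}) refer to this limit.

Suppose first that $t_1=pt_0$ and $t_2=qt_0$ with coprime integers $p\le q$. In
case B we set $p=q=1$ and $t_0=t_2$. As in the theory of delayed feedback
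\cite{delay}, we cut the waves into time windows,
\begin{equation}
j_{i,k}(u)=j_i^{\rm in}(t+kt_0+u),\qquad |u|\ll t_0,
\end{equation}
with $0\le k<p$ for $i=1$ and $0\le k<q$ for $i=2$. For $t_0\to\infty$ these are
$p+q$ separate chiral fields on the $u$ axis. Advancing $t$ by $t_0$ consists of
three operations. The two fields with $k=0$ are scattered. They are then mixed
with fresh lead waves according to Eq.~(\ref{contact}). Finally the labels are
shifted cyclically, $k\to k-1$. At $V=0$ each operation preserves the state in
which all $p+q$ fields are thermal and independent.

We describe deviations from this state in the Hilbert space $\cal H$ of
extensive observables \cite{spohn}. It is generated by the integrals
$A=\int du\,A(u)$, where $A(u)$ is the translate by $u$ of a polynomial in the
$j_{i,k}$. The polynomial has no constant term and is normal ordered with
respect to the thermal state. The scalar product is the zero-frequency
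equilibrium correlation
\begin{equation}
(A,B)=\int du\,\langle A(u)^\dagger B(0)\rangle .
\end{equation}
By Wick's theorem, monomials that differ in their degree in any of the fields
are orthogonal. To first order in $V$ we write $\delta\langle A(0)\rangle=(D,A)$
with $D\in{\cal H}$. Scattering also produces exponentials of $\vartheta$ that
change under a constant shift of one of the fields. These charged operators are
orthogonal to $\cal H$. Their averages vanish also at $V\neq0$, because every
window receives an independent random phase from the thermal diffusion of
$\int\xi_i\,dt$.

The three operations act on $D$ as follows. Scattering gives $D\to SD$, where
$(SA,B)=(A^{\rm in},B^{\rm out})$. The incoming and outgoing fields are both
thermal, so the Cauchy-Schwarz inequality gives $\|S\|\le1$. Next, averaging
over $\xi_i$ multiplies each factor $j_{i,0}$ of a normal-ordered monomial by
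$\gamma_i$. We call this operator $\Gamma$, and we write $\Gamma(z)$ when every
nonzero $\gamma_i$ is replaced by a complex number $z$. To first order in $V$,
the mean of $\xi_i$ adds a source of degree one only. Last, the relabeling is a
unitary operator $\Pi$.

The symmetry $\phi\to-\phi$ of Eq.~(\ref{model}) confines $D$ to odd degrees.
The subspace of degree one is spanned by the integrals $\int j_{i,k}$. Let $Q$
be the unit vector along $\int j_{+,0}$. The rest of this subspace is spanned by
$\int j_{-,0}$ and the integrals with $k\ne0$, which are eigenvectors of $S$
with eigenvalues $-1$ and $1$. Since $\|S\|\le1$, they are also eigenvectors of
$S^\dagger$, and they decouple. On $Q$ and the space ${\cal H}_\perp$ of degrees
$3,5,\dots$ we write
\begin{equation}
S=\begin{pmatrix}s&w'^\dagger\\ w&S_\perp\end{pmatrix}.
\end{equation}
The vector $w$ describes the non-Gaussian correlations emitted by the barrier.
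It contains only the fields with $k=0$, so
\begin{equation}
\|\Gamma(z)w\|\le|z|^3\|w\|,\qquad \|w\|^2\le1-s^2 .
\label{cube}
\end{equation}
Normalize the stationary $D$ so that its component along $Q$, which measures
$\langle j_+^{\rm in}\rangle$, equals one. Its part in ${\cal H}_\perp$ then
obeys
\begin{equation}
D_\perp=\Pi\Gamma\,(w+S_\perp D_\perp),\qquad \sigma=s+(w',D_\perp).
\label{stat}
\end{equation}
Thus $\sigma=\sigma(\gamma)$, where
\begin{equation}
\sigma(z)=s+\sum_{m=0}^\infty\bigl(w',M^m\,\Pi\Gamma(z)w\bigr),\qquad
M=\Pi\Gamma(z)S_\perp .
\label{series}
\end{equation}
Equations (\ref{rho}) and (\ref{series}) give the conductance in terms of
equilibrium correlations of the reference system. The series law keeps only the
term $s$.

The series converges for all $|z|<1$ and all $\lambda$. To see this, let $P$
project on the monomials that contain no field with $k=0$. Both $S$ and $\Gamma$
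act as the identity on them and hence commute with $P$. Put $Y_m=M^mY_0$ and
$y_m=\|(1-P)Y_m\|$. Then
\begin{equation}
\|Y_{m+1}\|^2\le\|Y_m\|^2-(1-|z|^2)\,y_m^2,\qquad
\|Y_{m+1}-\Pi PY_m\|\le y_m .
\end{equation}
Every field passes through $k=0$ within $q$ steps, so $(\Pi P)^q=0$. The second
inequality therefore gives $\|Y_q\|^2\le q\sum_{m<q}y_m^2$. Combining this with
the first, we find $\|M^q\|^2\le q/(q+1-|z|^2)<1$. Hence $\sigma(z)$ is analytic
in the unit disk. The same estimate holds for $\Pi\Gamma S$, so the stationary
state is unique and is reached from equilibrium.

We next show that $|\sigma(z)|\le1$, by the usual argument for the transfer
function of a contraction \cite{nagy}. Let $D_\perp$ solve Eq.~(\ref{stat}) with
$\Gamma=\Gamma(z)$. Then
\begin{equation}
|\sigma(z)|^2+\|w+S_\perp D_\perp\|^2=\|S(Q+D_\perp)\|^2\le1+\|D_\perp\|^2 ,
\end{equation}
while $\|D_\perp\|\le\|w+S_\perp D_\perp\|$ by Eq.~(\ref{stat}). This proves the
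claim. For $0<\rho_0<\infty$ the function
$h(z)=[\sigma(z)-s]/[1-s\sigma(z)]$ is therefore analytic in the disk and
bounded by one. By Eq.~(\ref{cube}) it vanishes at least as $z^3$, so the
Schwarz lemma gives $|h(\gamma)|\le\gamma^3$. Equations (\ref{rho}) and
(\ref{rho0}) give $\rho/\rho_0=[1-h(\gamma)]/[1+h(\gamma)]$. We arrive at our
main result,
\begin{equation}
\frac{1-\gamma^3}{1+\gamma^3}\;\le\;\frac{\rho}{\rho_0}\;\le\;
\frac{1+\gamma^3}{1-\gamma^3}=\frac{1+3K_W^2}{K_W(3+K_W^2)} .
\label{bound}
\end{equation}
The right-hand side is $63/62$ for $K_W=2/3$ and $14/13$ for $K_W=1/2$. For
these exponents the infinite-wire solution thus fixes $\rho$, and hence $G$, to
within $1.7\%$ and $7.7\%$ over the entire crossover.

The restriction to commensurate delays can be dropped. Finite offsets
$t_1-pt_0$ and $t_2-qt_0$ only add translations in $u$ to $\Pi$, which remains
unitary. An irrational ratio $t_1/t_2$ is the limit $q\to\infty$. Indeed, the
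coefficient of $z^m$ in $\sigma(z)$ involves $m$ reflections in total, whereas
two waves can meet through the relation $qt_1=pt_2$ only after $p+q$
reflections. That coefficient is therefore independent of $p$ and $q$ once
$p+q>m$. The uniformly bounded functions $\sigma(z)$ then converge, and
Eq.~(\ref{bound}) holds for every position of the barrier.

We evaluate the correction first for a weak barrier in case A. From here on
time is measured in units of $1/\pi T$, so that
$Q=2^{-1/2}\int dt\,\dot\vartheta_+$. We write
$\Delta_u=\vartheta_+(t+u/2)-\vartheta_+(t-u/2)$. The barrier acts as
$H'\propto\cos(\sqrt{2K}\vartheta_+)$. The first-order change of $Q$ is charged
and drops out. The second-order change is
$-\int_{t>t'}[H'(t'),[H'(t),Q]]$. Normal ordering each product of exponentials
yields a factor $[i\sinh(\pm u-i0)]^{-2K}$ with $u=t-t'$, so the neutral part
is proportional to
\begin{equation}
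W_K=\int dt\int_0^\infty du\,\frac{\no{\sin(\sqrt{2K}\Delta_u)}}{\sinh^{2K}u}.
\end{equation}
For the inverse scattering the integrand differs by $[[H'(t),H'(t')],Q]$, which
has no neutral part. To this order, therefore,
\begin{equation}
SQ=S^\dagger Q=Q-(1-s)\,W_K/(Q,W_K).
\label{SQ}
\end{equation}
In scalar products we shift the relative time $t$ by $-i\pi/2$. The contraction
of $\Delta_u$ with $\Delta_{u'}$ then becomes
\begin{equation}
X=\ln\frac{\cosh2t+\cosh(u+u')}{\cosh2t+\cosh(u-u')},\qquad \int dt\,X=2uu'.
\end{equation}

At leading order $S_\perp$ in Eq.~(\ref{series}) can be replaced by free
propagation. Let $r_m$ be the amplitude for an outgoing $+$ wave to return as an
incoming $+$ wave after $m$ steps. A monomial of degree $n$ then returns with
weight $r_m^n$. Wick's theorem gives $\sigma-s=(1-s)^2\sum_mF_K(r_m)$, where
\begin{equation}
F_K(r)=\frac{\displaystyle\int_0^\infty\!\!\int_0^\infty
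\frac{du\,du'}{(\sinh u\sinh u')^{2K}}\int dt\,[\sinh(2KrX)-2KrX]}
{\displaystyle4K\left(\int_0^\infty\frac{u\,du}{\sinh^{2K}u}\right)^2}.
\label{F}
\end{equation}
The integral converges for $|r|<1$ because $0\le X\le2\min(u,u')$. The function
$F_K$ is an odd power series that starts at $r^3$ and has positive
coefficients.

Without the barrier, the left- and right-going halves of the wave each return
with amplitude $\gamma^n/2$ after $n$ reflections. For even $n$ they arrive
together. For odd $n$ they do so only if $a=L/2$. Using $1-s\simeq2K\rho_0$, we
obtain
\begin{equation}
\rho-\rho_0\simeq-2K\rho_0^2\times
\begin{cases}
\sum_{n\ge1}F_K(\gamma^n),& a=L/2,\\[2pt]
\sum_{n\ge1}\bigl[F_K(\gamma^{2n})+2F_K(\gamma^{2n-1}/2)\bigr],& a/L\ne1/2.
\end{cases}
\label{weak}
\end{equation}
Both sums are positive, and they are unequal because $2F_K(r/2)\le F_K(r)/4$.
For every $K_W<1$, then, the series law fails at order $\lambda^4$, and the
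conductance has a peak when the barrier is at the center. Neither effect appears
at the order $\lambda^2$ studied in Refs.~\cite{fn,dol}.

Next we take a strong barrier in case A. Now $j_+^{\rm out}=-j_+^{\rm in}$ at
zeroth order, and the perturbation is the tunneling term
$\propto\cos(\sqrt{2/K}\vartheta_+)$ \cite{kf,fn}. Equation (\ref{SQ}) applies
with $S\to-S$, $s\to-s$ and $K\to1/K$. The $u$ integrals now pass around $u=0$
as the $i0$ prescribes, which amounts to analytic continuation of Eq.~(\ref{F})
in $K$. Hence $\sigma-s=(1+s)^2\sum_mF_{1/K}(r_m)$, and
\begin{equation}
\rho-\rho_0\to-\frac2K\sum_mF_{1/K}(r_m)\qquad(\rho_0\to\infty).
\label{strong}
\end{equation}
Each half of the wave now stays on its own side. It returns with amplitude
$-(-\gamma)^n/2$ at the times $nt_1$ or $nt_2$, and amplitudes that arrive
together add. Such coincidences occur whenever $a/L$ is rational.

For $K_W=1/2$ the result is elementary. The $u$ integral in $W_2$ reduces to the
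residue at $u=0$. The residues of $u/\sinh^4u$ and $u^3/\sinh^4u$ are $-2/3$ and
$1$, so $W_2\propto\int dt\,(\dot\vartheta_++\no{\dot\vartheta_+^3})$. The
squared norms of the two terms are $\int dt\,\cosh^{-2}t=2$ and
$6\int dt\,\cosh^{-6}t=32/5$, whence $F_2(r)=16r^3/5$. Keeping the finite offsets
between echoes, we find
\begin{equation}
\rho-\rho_0\to\frac32\int dt\left[\sum_{i=1,2}\sum_{n\ge1}
\frac{(-1/3)^n}{\cosh^2(t-nt_i)}\right]^3 .
\label{shape}
\end{equation}
At $a/L=p/(p+q)$ the sums are geometric and give
\begin{equation}
\rho-\rho_0\to-\frac4{35}+\frac{24}5\left[\frac1{(-3)^{2p+q}-1}
+\frac1{(-3)^{p+2q}-1}\right].
\label{rational}
\end{equation}
For irrational $a/L$ only $-4/35$ remains. The bracket never vanishes, so there
is a resonance at every rational position. Its height is independent of $L$, and
by Eq.~(\ref{shape}) its width in $a$ is of order $v_W/(p+q)T$. These terms are
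small compared with $\rho_0$, but they are comparable to the whole effect of the
leads. The series law predicts $1/G-1/G_0=-2\pi/e^2$, and for a central barrier
the correct value is $51/35$ times this.

For $K=1/2$ we can also follow the correction through the crossover. Here
$\psi\propto e^{i\vartheta_+}$ is a free fermion. The barrier converts a
particle of energy $\epsilon$ into a hole with probability
$T_B^2/(\epsilon^2+T_B^2)$, where $T_B\propto\lambda^2$ \cite{kf,eg}. Under
either scattering or its inverse, $\sum\psi^\dagger_\epsilon\psi_\epsilon$
becomes $\sum[1-2T_B^2/(\epsilon^2+T_B^2)]\psi_\epsilon^\dagger\psi_\epsilon$
plus charged pair terms. We transform this to the time domain and use
$\psi^\dagger(t+u/2)\psi(t-u/2)+{\rm H.c.}=\no{\sin\Delta_u}/(\pi\sinh u)$. With
$b=T_B/\pi T$ we get, exactly,
\begin{equation}
SQ=S^\dagger Q=Q-\sqrt2\,b\int dt\int_0^\infty du\,
\frac{e^{-bu}}{\sinh u}\no{\sin\Delta_u}.
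\end{equation}
Thus $w'=w$. Projecting on $Q$ gives $s=1-b\,\Psi'(\frac12+\frac b2)$, where
$\Psi$ is the digamma function, and this reproduces the known $G_0$.

The result applies to two geometries with $\Pi=1$. One is a central barrier at
$K_W=1/2$, where the first echo has amplitude $r=\gamma=1/3$. The other is the
intermediate regime at $K_W=1/3$, with $T,T_B\ll v_W/a$. There $\gamma=1/2$ and
$r=\gamma K/2K_W=3/8$. In both, the first echo contributes
\begin{equation}
E=(w,\Gamma w)=2b^2\int_0^\infty\!\!\int_0^\infty
\frac{du\,du'\,e^{-b(u+u')}}{\sinh u\sinh u'}\int dt\,[\sinh(rX)-rX]>0 .
\end{equation}
The $m$th term of Eq.~(\ref{series}) equals $(\Gamma^{1/2}w,C^m\Gamma^{1/2}w)$,
where $C=\Gamma^{1/2}S_\perp\Gamma^{1/2}$ has norm at most $\gamma^3$. Therefore
\begin{equation}
|\sigma-s-E|\le\frac{\gamma^3}{1-\gamma^3}\,E .
\label{half}
\end{equation}
In both geometries $G$ strictly exceeds the series-law value for all
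$0<T_B<\infty$. For $K_W=1/2$, Eq.~(\ref{cube}) gives $E\le(1-s^2)/27$. The error
in $\sigma\simeq s+E$ is then at most $(1-s^2)/702$, and
$1-\sigma^2\ge\frac{12}{13}(1-s^2)$ throughout the allowed interval. Since
$|d\ln\rho/d\sigma|=2/(1-\sigma^2)$, inserting $s+E$ in Eq.~(\ref{rho}) gives
$\ln\rho$ to within $1/324$ at every barrier strength.

The bound (\ref{bound}) extends to electrons with spin, with $K_W$ the charge
exponent and $e^2/\pi$ the unit of conductance. A spin wave of exponent one is
not reflected, so it has weight zero in $\Gamma$, and Eq.~(\ref{cube}) is
unchanged. The derivation also shows when the series law is correct. For a smooth
contact, $\Gamma$ multiplies each Fourier component by an amplitude
$\gamma(\omega)$, which we suppose to satisfy $|\gamma(\omega)|\le\gamma$. As the
contact becomes wider, $\gamma(\omega)\to0$ for every $\omega\ne0$. Then
$\Gamma w\to0$ by dominated convergence, and $\rho\to\rho_0$. The thermal
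assumption of Refs.~\cite{eg,egkss} is thus justified for contacts that are
smooth on the thermal length. Smoothness on the Fermi wavelength, which
Eq.~(\ref{model}) already presupposes, is not enough.

We close with the low-temperature regime, where the echoes overlap and
Eq.~(\ref{series}) does not apply. Integrating out everything except
$\phi_0=\phi(a)$ leaves the barrier term and a Gaussian action. Equation (4) of
Ref.~\cite{fn} shows that its kernel can be written as
\begin{equation}
\frac1{G_\omega(a,a)}=\frac{|\omega|}{K_W}\sum_{i=1,2}
\tanh\left(\theta+\frac{|\omega|t_i}2\right),\qquad\tanh\theta=K_W .
\label{kernel}
\end{equation}
At $T=0$ the conductance is the $\omega\to0$ limit of $e^2|\omega|/\pi$ times the
full propagator of $\phi_0$.

We apply the duplication method of Ginibre and of Fr\"ohlich and Park \cite{fp}.
Discretize imaginary time, add a small mass, and write two independent copies of
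$\phi_0$ as $(\chi\pm\chi')/\sqrt2$. Their joint weight is the product of
identical Gaussians in $\chi$ and $\chi'$ and of
\begin{equation}
\exp\left[2\lambda\int d\tau\,\cos(\sqrt{2\pi}\chi)\cos(\sqrt{2\pi}\chi')\right].
\label{dup}
\end{equation}
For a real linear functional $f$, the values of $f^2$ in the two copies differ by
$2f(\chi)f(\chi')$. The values of $-\cos2\sqrt\pi\phi_0(\tau)$ differ by
$2\sin[\sqrt{2\pi}\chi(\tau)]\sin[\sqrt{2\pi}\chi'(\tau)]$. The covariance of any
two such quantities is half the average of the product of their differences. When
(\ref{dup}) is expanded, each term of this average is the square of a real
Gaussian integral, so the covariance is nonnegative. It follows that
$\langle f^2\rangle$ cannot increase when $\lambda$ or any Fourier component of
the kernel increases. This property survives removal of the regulators.

The kernel (\ref{kernel}) is increasing and concave in each $t_i$. Hence $G(T=0)$
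is nonincreasing in $\lambda$, in $a$ and in $L-a$. At fixed $L$ it is also
nonincreasing as the barrier moves toward the center. For any barrier strength
the center is therefore a minimum of the conductance at $T=0$, whereas
Eqs.~(\ref{weak}) and (\ref{rational}) have a peak there at high temperature.

To summarize, we have derived the conductance of a long TL wire between
Fermi-liquid leads for a barrier of any strength. The barrier resistance stays
within the factor (\ref{bound}) of its infinite-wire value. It differs from that
value because the contacts return non-Gaussian correlations to the barrier, and
this effect does not decay with the length of the wire. It makes the
high-temperature conductance depend resonantly on the position of the barrier,
which could be tested with a movable gate. The value of the conductance at
intermediate barrier strength for $T\lesssim v_W/L$ remains open.

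\end{document}
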